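\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remarkk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\nproof}{\noindent{\bf Proof:\ }}
\newcommand{\nqed}{\hfill$\square$\medskip}

\begin{document}

\title[Optimality of lamellae]{Entropy of incompressible Brownian chains and the optimality of lamellae in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the stationary Wiener measure on a flat torus of dimension at most five. Let $P$ be a law on the paths whose mean occupation measure is uniform, and let $\vp$ be the local fraction of this occupation which is due to the second half of the path. In the self-consistent field theory, a melt of symmetric diblock copolymers has the free energy $F=H(P|\mu)+\chi\langle\vp(1-\vp)\rangle$. We prove that
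$$
\frac{64}{9\pi^2}F^3+4F\geq\chi
$$
for all such $P$, all $\chi>0$ and all sizes of the torus, and that flat lamellae saturate this inequality as $\chi\to\infty$. In particular, Semenov's value $(9\pi^2\chi/64)^{1/3}$ is asymptotically the minimum over all three dimensional morphologies. We also show that, on a torus holding a fixed number of periods, the almost minimizers converge to equally spaced flat layers.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}
\noindent
Let $\T$ be a flat torus of dimension $d$, let $W=C([0,1],\T)$ with its coordinate process $(X_s)$, and let $\mu$ be the law of the standard Brownian motion with uniform initial distribution. A path represents a polymer chain, whose monomers are of type $A$ for $s<1/2$ and of type $B$ for $s>1/2$. Write $\langle\cdot\rangle$ for the average over $\T$. We say that a probability $P$ on $W$ is {\bf incompressible} if
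$$
E_P\int_0^1f(X_s)\,ds=\langle f\rangle
$$
for every continuous $f$. The local fraction $\vp:\T\to[0,1]$ of the $B$-monomers is then defined by $E_P\int_{1/2}^1f(X_s)ds=\langle f\vp\rangle$. The self-consistent field theory of the melt (cf. \cite{H,MB}) is the minimization problem
$$
F_\star(\chi,\T)=\inf\left(F_\chi(P):\,P\mbox{ incompressible}\right),\qquad
F_\chi(P)=H(P|\mu)+\chi\langle\vp(1-\vp)\rangle\,,
$$
where $H$ is the relative entropy. Our $\chi$ is the product $\chi N$ of the physics literature, and our unit of length is $a\sqrt{N/3}$ for chains with $N$ segments of length $a$.

When $\chi$ is large the two species separate, and every chain must have its midpoint on an interface. Suppose that the interfaces are parallel planes at distance $2h$. To fill the layers, the chains stretch at an entropy cost $\pi^2h^2/6$, while the interfaces cost $\sqrt{\chi/2}/(2h)$. The best choice of $h$ gives $(9\pi^2\chi/64)^{1/3}$. This is the calculation of Semenov \cite{S}. That no other morphology does better is a basic prediction of the theory. It is supported by comparisons with lists of candidates, such as spheres, cylinders and bicontinuous networks (cf. \cite{S,OM,MB}), but we know of no proof in dimension three which covers arbitrary configurations.

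The rigorous work on this question concerns mostly the Ohta--Kawasaki energy, in which the entropy of the chains is replaced by a Coulomb interaction; cf. \cite{CR} for the approximations involved. Alberti, Choksi and Otto \cite{ACO} proved that its minimizers distribute their energy uniformly. The optimality of lamellae at equal volume fractions has been obtained recently by Reggiani \cite{R}, cf. also \cite{Cal}, and earlier by Daneri and Runa \cite{DR} for some isotropic kernels of fast decay. These results treat pair interactions and they do not apply to $F_\chi$, where the cost of a given $\vp$ is the value of a constrained problem on the path space.

In this paper we prove the prediction. Our main result, Theorem \ref{lower}, is the following: {\bf if $d\leq5$, then every incompressible $P$ satisfies}
$$
\frac{64}{9\pi^2}F_\chi(P)^3+4F_\chi(P)\geq\chi\,.
$$
Theorem \ref{upper} shows that the leading constant is sharp, and Theorem \ref{conv} shows that only lamellae can approach it.

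Here is the outline of the proof. Girsanov exponentials, used in both directions of time, bound the entropy from below by a kinetic energy plus a Fisher information. The latter produces the surface tension. The kinetic energy dominates the mean of $|x-y|^2+|x'-y|^2$, where $y$ is the junction of a chain and $x,x'$ are monomers of its two blocks. It is tempting to bound each term by the squared distance to the interface, but this fails for two reasons. Thin spikes have large neighborhoods and almost no area. Moreover, even for a round sphere in $\R^3$, the $t$-neighborhood has a volume larger than $2t$ times the area. We remove the first obstruction by passing to an interface of bounded mean curvature, with the perimeter regularization of \cite{CE}. For the second one we write
\begin{equation}\label{par}
|x-y|^2+|x'-y|^2=\frac12|x-x'|^2+2\Big|\frac{x+x'}2-y\Big|^2
\end{equation}
and we pair the monomers along a generalized geodesic in the sense of \cite{AGS}, so that the midpoints have density at most one. The two terms of (\ref{par}) are then estimated together on the needles of an $L^1$-transport problem. Whatever curvature or tilt saves in the second term is lost in the first one. We take the needle decomposition from Klartag \cite{K}. The idea of estimating perimeter plus transport cost along the transport rays is due to Peletier and R\"oger \cite{PR}, in a model of lipid bilayers.

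We assume $2\leq d\leq5$ throughout; the case $d=1$ follows by taking a product with a circle.

\section{\bf Preliminaries and notation}
\noindent
We denote by $dx$ the Lebesgue measure of $\T$ and by $|\T|$ its total mass. Functions and paths are lifted to $\R^d$ when convenient. Two properties of the entropy will be used, cf. \cite{F,U}. First, if $Z$ is bounded and $E_\mu[e^Z]=1$, then
\begin{equation}\label{gibbs}
E_P[Z]\leq H(P|\mu)\,.
\end{equation}
Second, if $P$ is the law of a Brownian motion with an adapted drift $b$, then $H(P|\mu)$ is at most the entropy of the initial law plus $\frac12E\int_0^1|b_s|^2ds$.

Let $k$ be a $1$-Lipschitz function on $\T$. A ray of $k$ is a maximal nontrivial segment along which $k$ increases with unit speed. Let $S$ be the union of the relative interiors of the rays. A point of $S$ lies on only one ray, and $\nabla k$ exists there and equals the direction of this ray. The next result is contained in Theorems 1.4 and 1.5 of \cite{K}.

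\begin{theorem}\label{needle}
Let $f\in L^\infty(\T)$ have mean zero and let $k$ maximize $\int fk\,dx$ among the $1$-Lipschitz functions. Then $f=0$ a.e. outside $S$ and
$$
1_S\,dx=\int\big(\rho_I(t)\,dt\big)\,q(dI)\,.
$$
Here the needles $I$ are open segments of distinct rays, parametrized by $t=k$. For $q$-a.e. $I$, the density $\rho_I$ is positive, smooth and log-concave, and $\int_If\rho_I\,dt=0$.
\end{theorem}

\begin{remarkk}\label{order}
For a.e. $I$ we also have $\int_{I\cap\{t>r\}}f\rho_I\,dt\geq0$ for all $r$. Indeed, an optimal plan from $f^-dx$ to $f^+dx$ moves the mass inside the rays, towards larger values of $k$. Hence the integral of $f$ over the part $\{k>r\}$ of any measurable family of needles is nonnegative.
\end{remarkk}

\begin{definition}
An open set $E\subset\T$ is called admissible if, near each point of $\Gamma=\partial E$, it is the subgraph of a function which belongs to $W^{2,p}$ for all $p<\infty$, and if the sum of the principal curvatures of $\Gamma$ lies a.e. in $[-3/2,3/2]$.
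\end{definition}

\noindent
For such a set, $n$ is the inner unit normal, $u=2\cdot1_E-1$, and $\psi$ is the signed distance to $\Gamma$, positive in $E$.

\begin{lemma}\label{tube}
(i) For any measurable $\vp:\T\to[0,1]$, the functional
$$
\Phi(E)=\frac43\Per(E)+2\int|\vp-1_E|\,dx
$$
has an admissible minimizer, and
\begin{equation}\label{coarea}
\min\Phi\leq\frac43\int|\nabla\vp|+4\int\vp(1-\vp)\,dx\,.
\end{equation}
(ii) Let $E$ be admissible and let $Z$ be the set of the pairs $(y,s)\in\Gamma\times(-1/2,1/2)$ such that $\psi(y+sn(y))=s$. For any Borel function $f\geq0$,
$$
\int_{\{|\psi|<1/2\}}f\,dx\leq\int_Zf(y+sn(y))\,(1+2|s|)\,ds\,d\mathcal H^{d-1}(y)\,.
$$
\end{lemma}

\nproof
A minimizer exists by compactness, and it satisfies $\Per(E)\leq\Per(E')+\frac32|E\triangle E'|$ for all $E'$. Since $d\leq7$, its boundary is of class $C^{1,\alpha}$, cf. Part III of \cite{Mag}. The first variation bounds the weak mean curvature by $3/2$, and elliptic regularity gives $W^{2,p}$. Averaging $\Phi(\{\vp>r\})$ over $r\in(0,1)$ gives (\ref{coarea}).

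The second part is the argument of Heintze and Karcher \cite{HK}. The map $(y,s)\mapsto y+sn(y)$ sends $Z$ onto $\{|\psi|<1/2\}$. It is of class $W^{1,p}$ with $p>d$, so the area formula applies, cf. \cite{MM}. Its Jacobian is $\prod_i(1+s\kappa_i)$, where the $\kappa_i$ are the principal curvatures. On $Z$ the factors are nonnegative, because $y$ is a nearest point. Hence the Jacobian is at most
$$
\Big(1+\frac{3|s|}{2(d-1)}\Big)^{d-1}\leq\Big(1+\frac{3|s|}8\Big)^4\leq1+2|s|\,.
$$
The last step follows from convexity and from $(19/16)^4<2$.
\nqed

\noindent
The following three functions will be used constantly:
$$
g(r)=\Big(\frac12-2r^2\Big)_+,\qquad w(r)=(1-2|r|)_+,\qquad G(\ell)=\frac23\Big(1-(1-\ell)_+^3\Big)\,.
$$
Note that $w(r)-g(r)=2(\frac12-|r|)_+^2\geq0$.

\section{\bf Two inequalities along a needle}
\noindent
The first lemma bounds the contribution of one crossing of the interface in terms of its distances to the two ends of the needle.

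\begin{lemma}\label{oned}
Let $\rho$ be positive, smooth and log-concave on a bounded interval $(-\ell_-,\ell_+)\ni0$, with $\rho(0)=1$. Let $\pi$ be a measure of mass $m>0$ on $(-\ell_-,0)\times(0,\ell_+)$ whose marginals are dominated by $\rho\,dt$. Let $\psi$ be a $1$-Lipschitz function with the sign of $t$ on a subinterval $J\ni0$, and assume that each component of $J\setminus\{0\}$ has $\rho$-mass at most $m$. Then
\begin{equation}\label{1d}
\int(2-|t'-t|)\,d\pi+\int_J\big[g(\psi)-w(\psi)(1-\psi')\big]\rho\,dt\leq G(\ell_-)+G(\ell_+)\,.
\end{equation}
Equality is possible only if $m=1$ and $\rho'(0)=0$.
\end{lemma}

\nproof
Call the two integrals $T_1$ and $T_2$. By symmetry we may assume that $\kappa=\rho'(0)\geq0$. Since $\rho\leq e^{\kappa t}$, we have $z=\kappa m<1$. To collect a mass $r$ one has to go at least to the distance $-\kappa^{-1}\log(1-\kappa r)$ on the left and $\kappa^{-1}\log(1+\kappa r)$ on the right; both are read as $r$ if $\kappa=0$. The sum of these distances is at least $2r+\frac23\kappa^2r^3$. Integrating over $r\in(0,m)$ we get
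\begin{equation}\label{T1}
T_1\leq2m-m^2-\frac16z^2m^2\,.
\end{equation}
Taking $r=m$ we also get
$$
\ell_-\geq a=\frac{2m}{2-z}\,,\qquad\ell_+\geq b=\frac{2m}{2+z}\,.
$$
It is therefore enough to prove that $T_1+T_2+\frac23D\leq\frac43$, where $D=(1-a)_+^3+(1-b)_+^3$.

\medskip\noindent
{\it The case $m\leq1/2$.} Let $N(r)=\int_0^rg$ for $r\geq0$. This function is increasing and concave, and $N(r)=\frac r2-\frac23r^3$ for $r\leq1/2$. Since $w\geq g$, the integrand of $T_2$ is at most $g(\psi)\psi'\rho$. Consider one half of $J$ and suppose that $\rho\leq M$ on it. The level sets $J_\lambda=\{\rho>\lambda\}$ of this half are intervals, and $\int_{J_\lambda}g(\psi)\psi'\leq N(|J_\lambda|)$ by the subadditivity of $N$. Jensen's inequality bounds the contribution of this half by
$$
\int_0^MN(|J_\lambda|)\,d\lambda\leq MN(m/M)\,.
$$
On the left we can take $M=1$. On the right $\rho'\leq\kappa\rho$ gives $\rho\leq1+z$, so we can take $M=2$. Thus $T_2\leq m-\frac56m^3$.

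Here $a,b\leq1$. With $p=4/(4-z^2)$ we have $a+b=2mp$ and $ab=m^2p$, so $D$ is a polynomial in $p$. Writing $X=1-2mp$, we find
$$
\frac{dD}{dp}=-6m(X^2+mX)\leq\frac32m^3\,.
$$
As $p-1\leq z^2/3$, it follows that $\frac23D\leq\frac43(1-m)^3+\frac13m^3z^2$. The last term is absorbed by the last term of (\ref{T1}), and we obtain
$$
T_1+T_2+\frac23D-\frac43\leq-m\Big(1-3m+\frac{13}6m^2\Big)<0\,.
$$

\medskip\noindent
{\it The case $m>1/2$.} Now $\kappa<2$. On the right half of $J$ put $V=(\frac12-\psi)_+^2-(\frac12-t)_+^2$. Then $V\geq0$, $V(0)=0$ and
$$
g(\psi)-w(\psi)(1-\psi')=g(t)-2V-V'\,.
$$
Since $\rho'\leq2\rho$, an integration by parts gives $\int(2V+V')\rho\,dt\geq0$. The left half is treated in the same way after a reflection. Hence $T_2\leq\int_\R g(t)e^{\kappa t}dt$. This integral is a convex function of $\kappa^2$, equal to $1/3$ at $\kappa=0$ and to $1/e$ at $\kappa=2$. Consequently
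$$
T_2\leq\frac13+\frac{\kappa^2}{115}\,.
$$
Set $x=1-m<1/2$ and $\eta=m-b=mz/(2+z)$. We have $0\leq\eta\leq(1-x)/3$, $a\geq m+\eta$ and $\kappa^2m^4=z^2m^2\geq4\eta^2$. Together with (\ref{T1}), this gives
$$
T_1+T_2\leq\frac43-x^2-\gamma\eta^2\,,\qquad\gamma=\frac23-\frac4{115(1-x)^4}>0\,.
$$
It remains to verify that
\begin{equation}\label{poly}
\frac23\big[(x+\eta)_+^3+(x-\eta)_+^3\big]\leq x^2+\gamma\eta^2\,,
\end{equation}
with equality only for $x=\eta=0$.

If $x\leq1/4$, then $\gamma>1/2$ and $x+\eta\leq1/2$. For $\eta\geq x$ the left side of (\ref{poly}) is at most $\frac13(x+\eta)_+^2\leq x_+^2+\frac12\eta^2$. For $\eta<x$ it is at most $\frac23(x^2+\eta^2)<x^2+\frac13\eta^2$.

If $1/4<x<1/2$, then $\eta<x$ and the left side equals $\frac43x^3+4x\eta^2$. Since $\gamma$ is concave in $x$, its values at the two end points show that $\gamma\geq1-2x$. Nine times the difference of the two sides of (\ref{poly}) is therefore at least
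$$
9x^2-12x^3-(6x-1)(1-x)^2=(1-2x)(1-3x)^2+x^2>0\,.
$$
\nqed

\noindent
The second lemma produces the same function $G$ from the Lipschitz property alone. For a $1$-Lipschitz function $k$, a point $x$ and a unit vector $n$, define
$$
B(x,n)=\int_0^{1/2}8s\,\big[2s+k(x+sn)-k(x-sn)\big]\,ds\,.
$$
This function is continuous and nonnegative.

\begin{lemma}\label{cone}
Let $\xi$ be a unit vector such that $k(x+t\xi)=k(x)+t$ for $-\ell_-\leq t\leq\ell_+$. Then
$$
B(x,n)\geq(\xi\cdot n)_+\big(G(\ell_-)+G(\ell_+)\big)\,.
$$
\end{lemma}

\nproof
We may assume that $c=\xi\cdot n>0$. For $0\leq\ell\leq2s$ put $\beta=2s-(2s-\ell)^2/(2s)$. We claim that
$$
s+\ell-|\ell\xi-sn|\geq c\beta\,.
$$
By homogeneity take $2s=1$. Then $\frac12+\ell-c\beta\geq\frac12-\ell+\ell^2>0$. With $X=1-c$ and $Y=c(1-\ell)$ we have
$$
\Big(\frac12+\ell-c\beta\Big)^2-\Big|\ell\xi-\frac n2\Big|^2=\ell\big[(1-\ell)X^2+XY+\ell(X-Y)^2\big]\geq0\,,
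$$
which proves the claim. For $\ell=\min(\ell_+,2s)$ the Lipschitz property gives $k(x+sn)\geq k(x)+\ell-|\ell\xi-sn|$. Therefore
$$
\int_0^{1/2}8s\,\big[s+k(x+sn)-k(x)\big]ds\geq c\int_0^{1/2}\big[16s^2-4(2s-\ell_+)_+^2\big]ds=c\,G(\ell_+)\,.
$$
The same estimate holds for $s+k(x)-k(x-sn)$ with $\ell_-$, and we add the two.
\nqed

\section{\bf A sharp inequality for the admissible sets}
\noindent
The next theorem is the geometric core of the paper. Its two terms correspond to the two terms of (\ref{par}). For an isolated plane they equal $1$ and $1/3$ per unit area.

\begin{theorem}\label{geom}
Let $E$ be admissible with $\Gamma\neq\emptyset$. There is a $1$-Lipschitz function $k:\T\to[-1,1]$ such that
\begin{equation}\label{key}
\int(1-uk)\,dx+\int g(\psi)\,dx\leq\frac43\Per(E)\,.
\end{equation}
The inequality is strict unless $\Gamma$ lifts to a family of parallel hyperplanes at mutual distances at least $2$.
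\end{theorem}

\nproof
{\it Choice of $k$.} Let $k$ minimize $\int(1-uk)_+dx$ among all $1$-Lipschitz functions. Truncation does not increase this integral, so a minimizer exists with $|k|\leq1$. The integral is the maximum of $\int\theta(1-uk)dx$ over the weak-$*$ compact set of functions $0\leq\theta\leq1$. By the minimax theorem there is such a $\theta$, equal to $1$ a.e. on $\{uk<1\}$, for which $k$ maximizes $\int\theta uk\,dx$ among all $1$-Lipschitz functions. In particular $\theta u$ has mean zero, and we apply Theorem \ref{needle} to $f=\theta u$. On $S$ we have $|k|<1$, hence $f=u$. Outside $S$ we have $\theta=0$, hence $uk=1$ and $\nabla k=0$ almost everywhere.

\medskip\noindent
{\it The crossings.} On almost every needle the zero set of $\psi$ is negligible and $\psi'=\nabla\psi\cdot\nabla k$ a.e. Let us show that the zeros are isolated and transversal. By Lemma \ref{tube}, for $\eta>0$ and $\eps<1/2$,
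$$
\frac1\eps\int_{\{|\psi|<\eps\}}|\nabla\psi\cdot\nabla k|\,1_{\{|\nabla\psi\cdot\nabla k|\leq\eta\}}\,dx\leq4\eta\Per(E)\,.
$$
Let $t_0\in I$ be an end point of a component of $\{\psi\neq0\}$ at which $|n\cdot\nabla k|<\eta$. Since $\Gamma$ is of class $C^1$, $\nabla\psi$ tends to $n$ at $\Gamma$. The short interval next to $t_0$ on which $|\psi|$ first rises from $0$ to $\eps$ thus contributes at least $\rho_I(t_0)-o(1)$ to the left side. By Fatou's lemma, $\int\sum_{t_0}\rho_I(t_0)\,q(dI)\leq4\eta\Per(E)$. The choice $\eta=2$ shows that the zeros are isolated, and $\eta\to0$ shows that they are transversal.

Denote by $t_j$ the zeros at which $\psi$ passes from negative to positive values. Let $\ell_\pm(t)$ be the distances from $t$ to the ends of $I$, and set
$$
\Sigma=\int\sum_j\big[G(\ell_-(t_j))+G(\ell_+(t_j))\big]\rho_I(t_j)\,q(dI)\,.
$$
By Lemma \ref{cone}, $B(x,\nabla\psi(x))\geq(\psi')_+[G(\ell_-)+G(\ell_+)]$ on the needles. Using Fatou's lemma as above, and then Lemma \ref{tube} with the continuity of $B$, we get
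\begin{equation}\label{flux}
\Sigma\leq\liminf_{\eps\to0}\frac1\eps\int_{\{0<\psi<\eps\}}B(x,\nabla\psi)\,dx\leq\int_\Gamma B(y,n(y))\,d\mathcal H^{d-1}\,.
\end{equation}

\medskip\noindent
{\it Integration along the needles.} We claim that
\begin{equation}\label{along}
\int(1-uk)\,dx+\int\big[g(\psi)-w(\psi)(1-\nabla\psi\cdot\nabla k)\big]dx\leq\Sigma\,.
\end{equation}
Outside $S$ the first integrand vanishes and the second is $g-w\leq0$. On a needle, let $\pi$ be the monotone coupling of $1_{\{\psi<0\}}\rho_I\,dt$ with $1_{\{\psi>0\}}\rho_I\,dt$. By Remark \ref{order} it is carried by pairs $t<t'$, and
$$
\int_I(1-ut)\rho_I\,dt=\int(2-|t'-t|)\,d\pi\,.
$$
The last integrand is nonnegative, since $|k|\leq1$, and each pair straddles at least one $t_j$. So we may bound the integral by the sum over $j$ of the integrals with respect to $\pi_j$, the restriction of $\pi$ to $\{t<t_j<t'\}$.

A component of $\{\psi>0\}$ receives all of its mass from the left. Hence it starts at some $t_j$, and its mass is at most that of $\pi_j$. Likewise a component of $\{\psi<0\}$ ends at some $t_j$ and obeys the same bound. We apply Lemma \ref{oned} at each $t_j$, after dividing $\rho_I$ and $\pi_j$ by $\rho_I(t_j)$, with $J$ formed by the two components adjacent to $t_j$. Summing over $j$ and integrating over $I$ proves (\ref{along}).

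\medskip\noindent
{\it Integration along the normals.} We have $1-\nabla\psi\cdot\nabla k\geq0$ and $w(s)(1+2|s|)=1-4s^2$ for $|s|\leq1/2$. Lemma \ref{tube} and an integration by parts give
\begin{align*}
\int w(\psi)(1-\nabla\psi\cdot\nabla k)\,dx
&\leq\int_\Gamma\int_{-1/2}^{1/2}(1-4s^2)\Big(1-\frac d{ds}k(y+sn)\Big)ds\,d\mathcal H^{d-1}\\
&=\int_\Gamma\Big(\frac43-B(y,n(y))\Big)d\mathcal H^{d-1}\,.
\end{align*}
Adding this to (\ref{along}) and using (\ref{flux}), we obtain (\ref{key}).

\medskip\noindent
{\it The case of equality.} If (\ref{key}) is an equality, then so is (\ref{1d}) at every $t_j$ of almost every needle. Thus $\rho_I\leq\rho_I(t_j)$, and $\pi_j$ has mass $\rho_I(t_j)$. As $I\subset(-1,1)$, this forces $I=(-1,1)$, $t_j=0$, $\rho_I$ constant and $u=\operatorname{sign}t$. It follows that $k$ has the sign of $u$ a.e., hence $k=0$ on $\Gamma$ and $|k|\leq|\psi|$. On the needles we also have $|\psi|\leq|t|=|k|$. So the needles cover almost all of $\{|\psi|<1\}$, and $k=\psi$ there. Since the $\rho_I$ are constant, $\int\nabla\psi\cdot\nabla\zeta\,dx=0$ for every test function $\zeta$ supported in this open set. A harmonic function with $|\nabla\psi|=1$ is locally affine, because $\Delta|\nabla\psi|^2=2|\nabla^2\psi|^2$. Therefore $\Gamma$ lifts to disjoint, hence parallel, hyperplanes. Their mutual distances are at least $2$, as $\psi$ is smooth on $\{|\psi|<1\}$.
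\nqed

\section{\bf The variational problem for stretched chains}
\noindent
Let $Q$ be a finite measure on the absolutely continuous paths $\gamma:[0,1]\to\T$, with time marginals $Q_s$. We say that $Q$ fills $\T$ with composition $\vp$ if
$$
\int_0^1Q_s\,ds=dx\,,\qquad\int_{1/2}^1Q_s\,ds=\vp\,dx\,.
$$
Its action is $A(Q)=\pi^{-2}\int\int_0^1|\dot\gamma|^2ds\,dQ$.

\begin{theorem}\label{paths}
If $Q$ fills $\T$ with composition $\vp$, then
$$
A(Q)+\frac43\int|\nabla\vp|+4\int\vp(1-\vp)\,dx\geq|\T|\,.
$$
\end{theorem}

\nproof
Let $E$ be the minimizer given by Lemma \ref{tube}. By (\ref{coarea}) it suffices to show that $A(Q)+\Phi(E)\geq|\T|$. If $\Gamma=\emptyset$, then $\Phi(E)=|\T|$ and there is nothing to prove.

Call a time $s$ misplaced if $s<1/2$ and $\gamma(s)\in E$, or if $s>1/2$ and $\gamma(s)\notin E$. Let $f(\gamma)$ be the measure of the misplaced times, so that $\int f\,dQ=\int|\vp-1_E|dx$. We move the junction to $\Gamma$ as follows. If $\gamma(1/2)\in\overline E$, let $s_*$ be the last time in $[0,1/2]$ at which $\gamma$ is on $\Gamma$. Otherwise let $s_*$ be the first such time in $[1/2,1]$. When $s_*$ does not exist we have $f\geq1/2$, and we discard the path by setting $m(\gamma)=0$.

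When $s_*$ exists, put $\ell=\frac12-|s_*-\frac12|$ and
$$
L_-=\{s\in[s_*-\ell,s_*]:\gamma(s)\notin E\}\,,\qquad L_+=\{s\in[s_*,s_*+\ell]:\gamma(s)\in E\}\,.
$$
All the times between $s_*$ and $1/2$ are misplaced. Almost all the times of $[s_*-\ell,s_*+\ell]\setminus(L_-\cup L_+)$ are misplaced too, and they do not lie between $s_*$ and $1/2$. Hence
$$
m(\gamma)=\min(|L_-|,|L_+|)\geq\frac12-f(\gamma)\,.
$$
Define three measures of equal mass $M$ by
$$
\nu=\int m\,\delta_{\gamma(s_*)}\,dQ\,,\qquad\alpha_\pm=\int_{\{m>0\}}\frac m{|L_\pm|}\int_{L_\pm}\delta_{\gamma(s)}\,ds\,dQ\,.
$$
Then $\nu$ is carried by $\Gamma$, $\alpha_+\leq1_E\,dx$, $\alpha_-\leq1_{E^c}\,dx$ and
\begin{equation}\label{mass}
2M\geq|\T|-2\int|\vp-1_E|\,dx\,.
\end{equation}
We may assume that $M>0$. Wirtinger's inequality gives
\begin{equation}\label{wirt}
\int_{s_*-\ell}^{s_*+\ell}|\gamma(s)-\gamma(s_*)|^2ds\leq\frac{4\ell^2}{\pi^2}\int_0^1|\dot\gamma|^2ds\,.
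\end{equation}
Since $2\ell\leq1$, the quadratic Wasserstein distance satisfies
\begin{equation}\label{w2}
W_2^2(\nu,\alpha_-)+W_2^2(\nu,\alpha_+)\leq A(Q)\,.
\end{equation}

Let $\nu_\eps\,dx$ be a mollification of $\nu$ supported in $\{|\psi|\leq\eps\}$. Let $T_\pm$ be the optimal maps from $\nu_\eps\,dx$ to $\alpha_\pm$. They lift to gradients of convex functions on $\R^d$ which commute with the lattice translations, and they satisfy the Monge--Amp\`ere equation almost everywhere, cf. \cite{Cor,Mc}. As $\alpha_\pm\leq dx$, we have $\det\nabla T_\pm\geq\nu_\eps$. By the concavity of $\log\det$, the same bound holds for $T=\frac12(T_-+T_+)$. This map is again the gradient of a convex function, so $|T(U)|\geq\int_U\det\nabla T\,dx\geq\int_U\nu_\eps\,dx$ for Borel sets $U$. Thus the image of $\nu_\eps\,dx$ under $T$ is dominated by $dx$.

With $k$ as in Theorem \ref{geom} we have, $\nu_\eps$-almost everywhere,
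\begin{align*}
\frac12|T_+-T_-|^2&\geq|T_+-T_-|-\frac12\geq\frac32-(1-k\circ T_+)-(1+k\circ T_-)\,,\\
2|T(y)-y|^2&\geq2\big(|\psi(T(y))|-\eps\big)_+^2\geq\frac12-g(\psi(T(y)))-2\eps\,.
\end{align*}
We add these inequalities, use (\ref{par}), integrate and let $\eps\to0$. Since $1-uk$ and $g$ are nonnegative, the result is
\begin{equation}\label{last}
W_2^2(\nu,\alpha_-)+W_2^2(\nu,\alpha_+)\geq2M-\int(1-uk)\,dx-\int g(\psi)\,dx\geq2M-\frac43\Per(E)\,.
\end{equation}
Together with (\ref{mass}) and (\ref{w2}), this gives $A(Q)+\Phi(E)\geq|\T|$.
\nqed

\section{\bf Calculation of the free energy}
\noindent
The following splitting of the entropy goes back to F\"ollmer's work on time reversal \cite{F}. We include a proof of the form that we need.

\begin{lemma}\label{split}
Let $P$ be incompressible with $H(P|\mu)<\infty$. There is a probability $\overline Q$ on the absolutely continuous paths, with the same time marginals as $P$, such that
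$$
H(P|\mu)\geq\frac12E_{\overline Q}\int_0^1|\dot\gamma|^2ds+\frac18\Big\langle\frac{|\nabla\vp|^2}{\vp(1-\vp)}\Big\rangle\,.
$$
\end{lemma}

\nproof
For a smooth $f$ on $[0,1]\times\T$, It\^o's formula shows that
$$
Z_f=f(1,X_1)-f(0,X_0)-\int_0^1\Big(\partial_sf+\frac12\Delta f+\frac12|\nabla f|^2\Big)(s,X_s)\,ds
$$
is the logarithm of a Girsanov density, so (\ref{gibbs}) applies. Since $\mu$ is reversible, it applies also to the corresponding functional of the reversed path. Take $f=\beta+\alpha$ in the forward direction and $f=\beta-\alpha$ in the backward one. The average of the two inequalities reads
\begin{align*}
H(P|\mu)\geq{}&E_P\Big[\alpha(1,X_1)-\alpha(0,X_0)-\int_0^1\Big(\partial_s\alpha+\frac12|\nabla\alpha|^2\Big)ds\Big]\\
&-\frac12E_P\int_0^1\big(\Delta\beta+|\nabla\beta|^2\big)ds\,.
\end{align*}
By the Riesz theorem, the supremum of the first term over $\alpha$ equals $\frac12E_P\int_0^1|v(s,X_s)|^2ds$, where $v$ solves the continuity equation for the marginals of $P$. The superposition principle, cf. Theorem 8.2.1 of \cite{AGS}, gives a probability $\overline Q$ with these marginals which is carried by the integral curves of $v$.

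In the second term we may, by approximation, take $\beta$ independent of $s$ on each half of $[0,1]$. The Donsker--Varadhan formula \cite{DV},
$$
\sup_\beta\Big\langle-\frac12(\Delta\beta+|\nabla\beta|^2)\,\vp\Big\rangle=\frac18\Big\langle\frac{|\nabla\vp|^2}\vp\Big\rangle\,,
$$
applied to $\vp$ and to $1-\vp$, completes the proof.
\nqed

\noindent
For $\chi>0$ define $h=h(\chi)>0$ and $\Lambda=\Lambda(\chi)$ by
$$
\frac89\pi^4h^6+2\pi^2h^2=\chi\,,\qquad\Lambda=\frac12\pi^2h^2\,.
$$
Then $\frac{64}{9\pi^2}\Lambda^3+4\Lambda=\chi$, and $\Lambda\sim(9\pi^2\chi/64)^{1/3}$ as $\chi\to\infty$.

\begin{theorem}\label{lower}
For every flat torus of dimension at most five and every $\chi>0$,
$$
F_\star(\chi,\T)\geq\Lambda(\chi)\,.
$$
\end{theorem}

\nproof
Let $P$ be incompressible and of finite entropy. We have
$$
\frac{|\nabla\vp|^2}{8\vp(1-\vp)}+\frac89\pi^4h^6\vp(1-\vp)\geq\frac23\pi^2h^3|\nabla\vp|\,.
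$$
Hence Lemma \ref{split} gives
\begin{equation}\label{scaled}
\frac{F_\chi(P)}\Lambda\geq\frac1{\pi^2h^2}E_{\overline Q}\int_0^1|\dot\gamma|^2ds+\frac{4h}3\langle|\nabla\vp|\rangle+4\langle\vp(1-\vp)\rangle\,.
\end{equation}
The law of $\gamma/h$ under $\overline Q$, multiplied by the volume of $h^{-1}\T$, fills this torus with composition $\vp(h\,\cdot)$. By Theorem \ref{paths}, the right side of (\ref{scaled}) is at least one.
\nqed

\noindent
For the converse we glue Semenov's stretched chains \cite{S} to the interface profile of Helfand and Tagami \cite{HT}.

\begin{theorem}\label{upper}
Let $\T=(\R/L\Z)^d$ with $L=L(\chi)$. Assume that $L/(4h(\chi))$ is an integer, or that it tends to infinity. Then
$$
\lim_{\chi\to\infty}\chi^{-1/3}F_\star(\chi,\T)=\Big(\frac{9\pi^2}{64}\Big)^{1/3}.
$$
\end{theorem}

\nproof
Only the upper bound remains. Changing $h$ by a factor $1+o(1)$, we may assume that $L/(4h)$ is an integer, with $\chi\sim\frac89\pi^4h^6$. We leave $d-1$ coordinates Brownian. We measure the remaining one in units of $h$, modulo $4$, and use the time $t=s-1/2$.

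\medskip\noindent
{\it Reduction to a flow of densities.} Let $\rho_t$ be probability densities on $\R/4\Z$ with $\partial_t\rho+\partial_xj=0$. Put
$$
\mathcal K=\frac12\iint\frac{j^2}\rho\,,\qquad\mathcal I=\iint\frac{(\partial_x\rho)^2}\rho\,,\qquad m_\pm=\int_{\{\pm t>0\}}\rho_t\,dt\,,\qquad m=m_-+m_+\,.
$$
If $m=1/4$, then
\begin{equation}\label{trial}
F_\star\leq h^2\mathcal K+\frac{\mathcal I}{8h^2}+\chi\int\frac{m_-m_+}m\,dx+\log\max_\pm\|4\rho_{\pm1/2}\|_\infty\,.
\end{equation}
Indeed, convolution with a narrow heat kernel preserves $m$, changes the third term arbitrarily little and does not increase the others. So we may assume that $\rho$ is positive and that $\rho,j$ are smooth in $x$. In the original units, the diffusion with initial density $\rho_{-1/2}$ and drift $(j+\frac12\partial_x\rho)/\rho$ has the marginals $\rho_t$. We bound its entropy by the initial entropy plus the energy of the drift. In this energy the cross term is half of the increment of $\int\rho_t\log\rho_t$, and (\ref{trial}) follows.

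If only $m=\frac14+o(1)$ uniformly, we transport the flow by $x\mapsto4\int_0^xm$, which makes $m$ constant. This leaves the third term unchanged and multiplies $\mathcal K$ by $1+o(1)$. The new Fisher information is
$$
(1+o(1))\iint\rho\Big(\frac{\partial_x\rho}\rho-\frac{m'}m\Big)^2=(1+o(1))\Big(\mathcal I-\int\frac{m'^2}m\Big)\,.
$$
Hence (\ref{trial}) holds up to a factor $1+o(1)$ and an additive $o(1)$.

\medskip\noindent
{\it The flow on the line.} Set
$$
\omega=\frac1{h\sqrt{8\chi}}\asymp h^{-4}\,,\qquad\eps=h^{-1}\,,\qquad\delta=h^{-3/2}\,,\qquad t_1=\frac1\chi\,,\qquad t_2=t_1+\delta\,.
$$
Let $\Theta(x)=(1+e^{-x/\omega})^{-1}$ and $K_a(x)=e^{-|x|/a}/(2a)$. Let $\zeta$ have the density $|z|/(2\sqrt{1-z^2})$ on $(-1,1)$, and let $\sigma_\tau$ be the law of $\zeta\sin\pi\tau$. A direct integration gives $E\zeta^2=2/3$ and $\int_0^{1/2}\sigma_\tau\,d\tau=\frac141_{(-1,1)}dx$. For $t\geq0$ we put $\tilde\rho_t=2p_tr_t$ and $\tilde\rho_{-t}(x)=\tilde\rho_t(-x)$, where
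\begin{itemize}
\item on $[0,t_1]$: $r_t=K_{2\omega}$ and $p_t=\theta\Theta+(1-\theta)(1-\Theta)$, with $\theta=\sin^2\frac\pi4(1+t/t_1)$;
\item on $[t_1,t_2]$: $r_t=K_{a(t)}$ and $p_t=\Theta$, with $a=2\omega+(\eps-2\omega)((t-t_1)/\delta)^{2/3}$;
\item on $[t_2,1/2]$: $r_t=\sigma_{\tau(t)}*K_\eps$ and $p_t=\Theta$, where $\tau$ increases affinely from $0$ to $1/2$.
\end{itemize}
These are probability densities, since $r_t$ is even and $p_t(x)+p_t(-x)=1$. Let $\rho_t$ be the average of the images of $\tilde\rho_t$ in $\R/4\Z$ under $x\mapsto x$ and $x\mapsto2-x$. By convexity, it suffices to bound $\mathcal K$ and $\mathcal I$ for $\tilde\rho$. With $R=\int_0^{1/2}r_t\,dt$ we have
$$
m(x)=\sum_{i\in\Z}R(x+2i)=\frac14+O\Big(\frac{t_1}\omega+\frac\delta\eps\Big)=\frac14+o(1)\,.
$$

\medskip\noindent
{\it The kinetic term.} In the first two stages we integrate $\partial_t\tilde\rho$ from $-\infty$ if $x<0$ and from $+\infty$ if $x>0$. In the first stage this gives $|j|\leq C\omega\dot\theta K_{2\omega}$, while $\tilde\rho\geq2(1-\theta)K_{2\omega}$. The cost is $O(\omega^2/t_1)=o(1)$. In the second stage it gives $|j|\leq C\dot a(1+|x|/a)\tilde\rho$. The cost is $O(\eps^2/\delta)=o(1)$.

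In the third stage $r_t$ has an odd flux $j_0$ with $|j_0|\leq Cr_t$ and
$$
\int\frac{j_0^2}{r_t}\,dx\leq(1+o(1))\,\frac23\pi^2\cos^2\pi\tau\,.
$$
A flux for $\tilde\rho$ is $2(\Theta j_0+j_1)$, where $j_1=-\int_{-\infty}^x\Theta'j_0$ is even. Since $|\partial_x\log r_t|\leq1/\eps\leq1/(2\omega)$, we have $|j_1|\leq Cr_t\Theta(1-\Theta)$. As $\int\Theta(1-\Theta)dx=\omega$ and $R$ is bounded, the cost of $j_1$ is $O(\omega)$. Also $\int2\Theta j_0^2/r_t=\int j_0^2/r_t$ by symmetry. Altogether $\mathcal K\leq\pi^2/6+o(1)$.

\medskip\noindent
{\it The other terms.} We split $\partial_x\log\tilde\rho$ into $\partial_x\log p+\partial_x\log r$. The squared norm of the second part is $O(t_1/\omega^2+\delta/(\eps\omega)+\eps^{-2})=o(1/\omega)$. That of the first part is at most
$$
O\Big(\frac{t_1}{\omega^2}\Big)+\frac2{\omega^2}\int R\,\Theta(1-\Theta)\,dx\leq\frac{1+o(1)}{2\omega}\,.
$$
Thus $\mathcal I\leq(1+o(1))/(2\omega)$. Next, $m_-m_+/m$ is $1$-Lipschitz in each of $m_\pm$. We may therefore discard the first stage and the part of $\tilde\rho$ in $\{|x|>3/2\}$, whose total mass is $O(1/\chi)$. After this, the fraction $m_+/m$ is a copy of $\Theta$ within distance $1/2$ of each of the two interfaces. Elsewhere it is within $e^{-1/(2\omega)}$ of $0$ or $1$. Hence $\int m_-m_+/m\,dx\leq(1+o(1))\omega/2$. The last term of (\ref{trial}) is $O(\log h)$. We conclude that
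$$
F_\star\leq(1+o(1))\Big(\frac{\pi^2h^2}6+\frac1{16h^2\omega}+\frac{\chi\omega}2\Big)=(1+o(1))\,\frac{\pi^2h^2}2\,.
$$
\nqed

\section{\bf Characterization of the minimizers}

\begin{definition}
A set $D\subset\T$ is called lamellar if, up to a negligible set, it lifts to $\{x:\,x\cdot\xi-c\in(0,2)+4\Z\}$ for some unit vector $\xi$ and some $c\in\R$.
\end{definition}

\begin{theorem}\label{rigid}
If $Q$ fills $\T$ with composition $1_D$ and $A(Q)+\frac43\Per(D)=|\T|$, then $D$ is lamellar.
\end{theorem}

\nproof
All the inequalities in the proof of Theorem \ref{paths} must be equalities. Almost every path spends its first half outside $D$ and its second half in $D$, so it has positive action. This excludes $\Gamma=\emptyset$ and $M=0$. Equality in (\ref{w2}) then implies that almost no path is discarded and, by (\ref{wirt}), that $s_*=1/2$. It also implies that $L_-\cup L_+$ contains almost every $s$ with $\gamma(s)\neq\gamma(1/2)$. Since almost every path spends no time on $\Gamma$, we get $f=0$. Therefore $D=E$ and $A(Q)\geq\int\psi^2dx$.

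By equality in (\ref{last}) and Theorem \ref{geom}, the torus is cut by $\Gamma$ into parallel slabs. A slab of thickness $2t$ contributes, per unit area,
$$
\frac23t^3+\frac43-2t=\frac23(t-1)^2(t+2)
$$
to the quantity $\int\psi^2dx+\frac43\Per(E)-|\T|$, which is nonpositive. Hence $t=1$ for every slab.
\nqed

\begin{theorem}\label{conv}
Fix an integer $N\geq1$ and let $\T_0=(\R/4N\Z)^d$. Let $P_\chi$ be incompressible on $h(\chi)\T_0$, with fractions $\vp_\chi$, and assume that $F_\chi(P_\chi)/F_\star(\chi,h(\chi)\T_0)\to1$ as $\chi\to\infty$. Then every sequence $\chi\to\infty$ has a subsequence along which $\vp_\chi(h(\chi)\,\cdot)$ converges in $L^1(\T_0)$ to the indicator function of a lamellar set.
\end{theorem}

\nproof
By Theorem \ref{upper} the left side of (\ref{scaled}) tends to one. So the rescaled fractions are bounded in $BV(\T_0)$, and the rescaled measures $Q_\chi$ from the proof of Theorem \ref{lower} have bounded action. Moreover $\langle\vp_\chi(1-\vp_\chi)\rangle\leq F_\chi(P_\chi)/\chi\to0$. Along a subsequence, the rescaled fractions converge in $L^1$ to some $1_D$, and the $Q_\chi$ converge weakly to a measure $Q$ which fills $\T_0$ with composition $1_D$. Lower semicontinuity gives $A(Q)+\frac43\Per(D)\leq|\T_0|$. The conclusion follows from Theorems \ref{paths} and \ref{rigid}.
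\nqed

\begin{remarkk}
The exact restriction $d\leq5$ comes from the Jacobian estimate of Lemma \ref{tube}. Theorem \ref{conv} describes the limit $\chi\to\infty$; we do not claim that the minimizers are exactly one dimensional for finite $\chi$.
\end{remarkk}

\end{document}
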